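\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\let\leq\leqslant
\let\geq\geqslant
\newenvironment{enumeratei}{\begin{enumerate}[label=\textup{(\roman*)}, noitemsep, topsep=1.5mm]}{\end{enumerate}}

\title[From Two Colors to Many]{From Two Colors to Many:\\ A Superlinear Gap and a Near-Linear Online Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m_k$ be the least number such that every set of vertices of a given hypergraph has a $k$-coloring in which all edges with at least $m_k$ vertices in the set see all $k$ colors. A central question on covering decomposition is how far $m_2$ controls $m_k$, and the bound $m_k\leq C\cdot k\cdot m_2$, with an absolute constant $C$, has been proposed as the answer. We disprove it already for three colors, with hypergraphs satisfying $m_3\geq(1/8-o(1))\,m_2^{3/2}$. We then prove a general positive result for online colorings. In any range space, an online $2$-coloring algorithm with threshold $h$ can be turned into an online $k$-coloring algorithm with threshold $O(h^2k^2)$, and also into one with threshold $k^{1+o(1)}$ when $h$ is fixed. Our counterexamples are $2$-colorable online, so in that model the worst-case threshold for three colors lies between $h^{3/2}$ and $h^2$, up to constant factors.
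\end{abstract}

\maketitle

\section{Introduction and Main Results}

We consider the passage from two colors to many in polychromatic coloring. For a hypergraph $H$, let $m_k(H)$ be the least positive integer $m$ with the following property: every finite set $X$ of vertices can be colored with $k$ colors so that each edge with at least $m$ vertices in $X$ contains all $k$ colors. When the vertices are points and the edges are geometric ranges, this is the function called $p(k)$ in~\cite{CKMU}. Since $X$ is arbitrary, it is also the parameter $m_k$ of the hereditary family generated by $H$, as defined in~\cite{survey}.

Cardinal, Knauer, Micek, and Ueckerdt~\cite{CKMU} showed that $m_k\leq k^6$ for octants in $\mathbb{R}^3$. They start from a bound on $m_2$ and amplify it with the help of the geometry of octants. We ask what such an amplification can achieve in general.

\subsection{Two colors versus three.}

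Keszegh and P\'alv\"olgyi conjectured that every hypergraph satisfies $m_k\leq(k-1)(m_2-1)+1$, and P\'alv\"olgyi~\cite{P1} found that this exact inequality can fail. The survey of Dam\'asdi, Keszegh, Pach, P\'alv\"olgyi, and T\'oth~\cite[Section~2.1]{survey} puts forward two replacements, namely
\begin{equation}\label{eq:linear}
m_k\leq C\cdot k\cdot m_2
\end{equation}
for an absolute constant $C$, and the weaker
\begin{equation}\label{eq:poly}
m_k\leq \mathrm{poly}(k,m_2).
\end{equation}
Our first theorem refutes~\eqref{eq:linear} by a polynomial margin.

\begin{theorem}\label{thm:gap}
For every positive integer $s$ there is a finite $s^3$-uniform hypergraph $H$ with $m_2(H)\leq 4s^2+s+1$ such that, in every $3$-coloring of $H$, some edge misses a color. In particular, $m_3(H)>s^3$.
\end{theorem}

As $m_k$ is nondecreasing in $k$, the bound cannot be repaired by changing its dependence on $k$.

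\begin{corollary}\label{cor:nolinear}
For every $k\geq3$, the ratio $m_k(H)/m_2(H)$ is unbounded over finite hypergraphs $H$.
\end{corollary}

Exchanging vertices and edges gives a statement about coverings.

\begin{corollary}\label{cor:cover}
For every positive integer $s$ there is an $s^3$-fold covering $\mathcal{C}$ of a finite set that cannot be decomposed into three coverings, although every subfamily $\mathcal{C}'\subseteq\mathcal{C}$ splits into two parts, each covering all points that $\mathcal{C}'$ covers at least $4s^2+s+1$ times.
\end{corollary}

Theorem~\ref{thm:gap} is proved in Section~\ref{sec:gap}.

\subsection{Online and sweeping algorithms.}

The $2$-colorings in Theorem~\ref{thm:gap} are found by a single sweep through the vertices. Our second result bounds the threshold for $k$ colors whenever two colors can be handled in this way.

Fix a set of \emph{points} and a family of subsets of it, called \emph{ranges}. Fix also a collection of \emph{admissible} finite sequences of distinct points, closed under taking subsequences. For instance, all sequences may be admissible, or only those that are increasing in the direction of a sweep. An \emph{online $k$-coloring algorithm} receives an admissible sequence and colors each point on arrival, deterministically and irrevocably. As in~\cite{CKMU}, it has \emph{value} $m$ if at all times every range containing at least $m$ of the points received contains all $k$ colors. We put no restriction on running time.

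\begin{theorem}\label{thm:online}
There is an absolute constant $C$ with the following property. If a range space has an online $2$-coloring algorithm of value $h$, then for every $k\geq2$ it has
\begin{enumeratei}
\item an online $k$-coloring algorithm of value at most $128h^2k^2$, and
\item for each integer $L$ with $1\leq L\leq\log_2k$, an online $k$-coloring algorithm of value at most $(Ch)^{L+3}k^{1+4/L}$.
\end{enumeratei}
\end{theorem}

Part~(i) is the online version of~\eqref{eq:poly}. Taking $L=\lfloor\sqrt{\log k/\log h}\rfloor$ in part~(ii) shows that, for a fixed range space, the dependence on $k$ is almost linear.

\begin{corollary}\label{cor:nearlinear}
If a range space has an online $2$-coloring algorithm of value $h$, then for every $k\geq h$ it has an online $k$-coloring algorithm of value
\[
k\cdot 2^{O(\sqrt{\log k\,\log h})}.
\]
\end{corollary}

The two theorems together bound the cost of the third color from both sides.

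\begin{corollary}\label{cor:three}
Over all range spaces with an online $2$-coloring algorithm of value $h$, the maximum of the best possible value of an online $3$-coloring algorithm is at least $(1/8-o(1))h^{3/2}$ and at most $1152h^2$.
\end{corollary}

Theorem~\ref{thm:online} is proved in Section~\ref{sec:online}.

\section{Previous Results}

The subject goes back to Pach's question~\cite{Pach} of when a multiple covering of the plane splits into several coverings. Bounds linear in $k$ are known for halfplanes~\cite{SY} and for translates of a convex polygon~\cite{GV}. For octants, Keszegh and P\'alv\"olgyi~\cite{KP12} proved that $m_2$ is finite. Their later bound $m_2\leq 9$, combined with the method of~\cite{CKMU}, gives $m_k=O(k^{5.09})$~\cite{KP15}. That method repeatedly splits every color class in two, and the resulting exponent of $k$ grows with $m_2$.

\subsubsection*{Previous results on abstract hypergraphs.}

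The general relation between $m_2$ and $m_k$ was first asked about in~\cite{PPT}. Berge's theorem on balanced hypergraphs~\cite{Berge} says that $m_2=2$ implies $m_k=k$. P\'alv\"olgyi~\cite{P1} gave an example with $m_2=3$ and $m_3=6$, and then examples with $m_2\leq h$ and $m_3\geq 2h$ for every $h\geq4$~\cite{P2}. His third note~\cite{P3} contains further examples. It also shows that the worst-case integrality gap of the weighted transversal problem, under the condition $m_2\leq h$, lies between $h-1$ and $5000h$. To our knowledge, no lower bound on $m_3$ superlinear in $m_2$ was known.

Our construction supplies a new vertex for every configuration of a certain kind, so that it contains a reply to every coloring. This general device is familiar from graphs of large chromatic number and from the indecomposable coverings of Pach, Tardos, and T\'oth~\cite{PTT}.

\subsubsection*{Previous results on online colorings.}

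Keszegh, Lemons, and P\'alv\"olgyi~\cite{KLP} studied online colorings for wedges and intervals. In the more permissive \emph{semi-online} model, where decisions may be postponed, points on a line can be colored with respect to intervals with value $3k-2$~\cite{Aetal}, while for octants no bounded value is possible~\cite{CKMU}. These results concern particular ranges, and we know of no earlier general reduction from $k$ colors to two.

Our reduction uses Landau's observation~\cite{Landau} that a vertex of maximum outdegree in a tournament reaches every other vertex in at most two steps. Lemma~\ref{lem:tournaments} builds on his argument.

\section{Proof of Theorem~\ref{thm:gap}}\label{sec:gap}

We build edges one vertex at a time. Each new vertex is offered to three partial edges, each of which contains a designated piece of the preceding one in a cyclic order. These overlaps ensure that with two colors the three partial edges never make opposite requests. With three colors, they let us prolong an edge that misses a color.

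Put $r=3s^2$ and $[r]=\{1,\ldots,r\}$. We work with tuples $x=(x_0;x_1,\ldots,x_r)$ of pairwise disjoint finite sets of vertices. We call $x_1,\ldots,x_r$ the \emph{cores} of $x$ and $x_0$ its \emph{loose part}, and write
\[
\bar x=x_0\cup x_1\cup\dots\cup x_r,\qquad \|x\|=|x_1|+\dots+|x_r|.
\]
A \emph{cycle} is a triple $\big((x,a),(y,b),(z,c)\big)$, where $x,y,z$ are such tuples and $a,b,c\in[r]$, satisfying
\begin{equation}\label{eq:cycle}
x_a\subseteq\bar y,\qquad y_b\subseteq\bar z,\qquad z_c\subseteq\bar x.
\end{equation}

We generate vertices and tuples in rounds, and call the generated tuples \emph{states}. At the start there are no vertices, and the only state is the \emph{empty state}, all of whose parts are empty. Nothing is ever deleted. A round consists of two steps.
\begin{enumerate}[label=(\Alph*), topsep=1.5mm]
\item\label{rule:core} For every cycle $\big((x,a),(y,b),(z,c)\big)$ of states that existed before the round, create a new vertex $v$ \emph{belonging to} this cycle. Create three states: $x$ with $v$ inserted into $x_a$, $y$ with $v$ inserted into $y_b$, and $z$ with $v$ inserted into $z_c$.
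\item\label{rule:loose} Close the set of states under the following operation: given a state $x$ with $|x_0|<s^2+s$ and any existing vertex $v\notin\bar x$, insert $v$ into $x_0$.
\end{enumerate}
Each round creates finitely many vertices and states. Let $V$ be the set of all vertices ever created, ordered by rounds and arbitrarily within a round. Every state arises from the empty state by a sequence of single insertions, and all insertions into cores are made by rule~\ref{rule:core}.

\begin{lemma}\label{lem:two}
Every finite set $X\subseteq V$ can be $2$-colored online, in increasing order, so that $\bar w\cap X$ contains both colors whenever $w$ is a state with $|\bar w\cap X|\geq 4s^2+s+1$.
\end{lemma}

\begin{proof}
Let $v\in X$ be the next vertex, and consider the cycle to which it belongs. All vertices of its three states precede $v$, so those in $X$ are already colored. Call a pair $(x,a)$ of this cycle \emph{red-critical} if $x_a\cap X\neq\emptyset$ and all of $\bar x\cap X$ is red. Define \emph{blue-critical} likewise.

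The cycle cannot contain both a red-critical and a blue-critical pair. Indeed, by~\eqref{eq:cycle}, any two of its pairs can be named $(x,a)$ and $(y,b)$ so that $x_a\subseteq\bar y$. If both are critical, then the monochromatic sets $\bar x\cap X$ and $\bar y\cap X$ share the nonempty set $x_a\cap X$, and so have the same color. We color $v$ blue if some pair is red-critical, and red otherwise. Thus $v$ gets the color opposite to that of every critical pair.

Now let $|\bar w\cap X|\geq 4s^2+s+1$, and fix a sequence of insertions producing $w$. Since $|w_0|\leq s^2+s$, the cores of $w$ contain at least $r+1$ vertices of $X$. Hence some core $w_a$ contains two vertices $u,v\in X$, with $u$ inserted before $v$. Let $x$ be the state into which $v$ was inserted. Then $(x,a)$ is a pair of the cycle to which $v$ belongs, $u\in x_a\cap X$, and $\bar x\cup\{v\}\subseteq\bar w$. Either $\bar x\cap X$ contains both colors, or $(x,a)$ is critical and $v$ supplies the missing color.
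\end{proof}

\begin{lemma}\label{lem:three}
For every $3$-coloring of $V$ there is a state $x$ such that $\|x\|\geq s^3$ and $\bar x$ misses a color.
\end{lemma}

\begin{proof}
Name the colors $0,1,2$ modulo $3$. Say that a state has \emph{type $i$} if all vertices in its cores have color $i$ and all vertices in its loose part have color $i-1$. Such a state misses color $i+1$. The empty state has all three types. Assume for a contradiction that
\begin{equation}\label{eq:bounded}
\|x\|<s^3\quad\text{for every state $x$ that has a type.}
\end{equation}
Call a state of type $i$ \emph{saturated} if no state can be obtained from it by inserting a vertex of color $i$ into a core.

It suffices to find a cycle whose states are saturated, of types $0$, $1$, and $2$ respectively. A vertex belonging to that cycle has some color $i$, and rule~\ref{rule:core} inserts it into a core of the state of type $i$, which is impossible. The difficulty is that saturating a state enlarges its cores and may destroy~\eqref{eq:cycle}. The next claim limits this damage.

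\medskip
\noindent\textbf{Claim.} For each $i$ there is a state $y$ of type $i$ with the following property. For every set $A$ of at most $s$ vertices of color $i-1$, there is a saturated state $y^A$ of type $i$ whose loose part contains $A$ and such that $y^A_b\neq y_b$ for at most $s^2$ indices $b\in[r]$.

\begin{proof}[Proof of the claim]
Choose $y$ of type $i$ maximizing the integer $\|y\|-s|y_0|$. The maximum exists by~\eqref{eq:bounded}, and it is nonnegative because of the empty state. Hence $|y_0|<s^2$.

The set $A$ is disjoint from the cores of $y$, since their vertices have a different color, and $|y_0\cup A|\leq s^2+s$. By rule~\ref{rule:loose}, replacing $y_0$ with $y_0\cup A$ therefore gives a state of type $i$. Among all states of type $i$ whose loose part is $y_0\cup A$ and whose cores contain the corresponding cores of $y$, let $y^A$ maximize $\|y^A\|$. This state is saturated. The choice of $y$ gives
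\[
\|y^A\|-s|y_0\cup A|\leq\|y\|-s|y_0|,
\]
so $\|y^A\|-\|y\|\leq s|A|\leq s^2$. Thus at most $s^2$ cores have changed.
\end{proof}

Let $y$ and $z$ be the states given by the claim for types $1$ and $2$, and put
\[
B=\{b\in[r]:|y_b|\leq s\},\qquad D=\{c\in[r]:|z_c|\leq s\}.
\]
By~\eqref{eq:bounded}, a state with a type has fewer than $s^2$ cores of size greater than $s$. So $|B|>2s^2$ and $|D|>2s^2$.

For each $b\in B$, the set $y_b$ consists of at most $s$ vertices of color $1$, so the state $z^{y_b}$ is defined. It differs from $z$ in at most $s^2<|D|/2$ cores. By averaging, there is an index $c\in D$ for which the set
\[
B'=\{b\in B: z^{y_b}_c=z_c\}
\]
has more than $|B|/2>s^2$ elements. We fix this $c$.

The set $z_c$ consists of at most $s$ vertices of color $2$. By rule~\ref{rule:loose}, there is a state of type $0$ with loose part $z_c$ and empty cores. Among all states of type $0$ with loose part $z_c$, let $x$ maximize $\|x\|$. Then $x$ is saturated, and by~\eqref{eq:bounded} it has a core $x_a$ with $|x_a|\leq s$. The vertices of $x_a$ have color $0$, so $y^{x_a}$ is defined. Since $|B'|>s^2$, there is $b\in B'$ with $y^{x_a}_b=y_b$. Consider the triple
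\[
\big((x,a),\ (y^{x_a},b),\ (z^{y_b},c)\big).
\]
Its three designated cores are $x_a$, $y_b$, and $z_c$. They are contained in the loose parts of $y^{x_a}$, $z^{y_b}$, and $x$, respectively. So this is a cycle of saturated states of types $0$, $1$, and $2$, and we have the desired contradiction.
\end{proof}

To finish the proof of Theorem~\ref{thm:gap}, let $H_\infty$ be the hypergraph on $V$ whose edges are the sets $\bar x$ of size exactly $s^3$, where $x$ is a state. The state in Lemma~\ref{lem:three} is built by single insertions, so it contains such an edge. Hence every $3$-coloring of $H_\infty$ has an edge that misses a color. As $V$ is countable and all edges are finite, K\H{o}nig's lemma gives a finite subhypergraph $H$ with the same property. By Lemma~\ref{lem:two}, $m_2(H)\leq4s^2+s+1$.\qed

\section{Proof of Theorem~\ref{thm:online}}\label{sec:online}

Let $\mathcal{A}$ be an online $2$-coloring algorithm of value $h$. Throughout this section, a range is identified with the set of points of the input that it contains.

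We can ask which color $\mathcal{A}$ would give to a point before deciding whether to feed it the point. We package this in a deterministic online procedure called a \emph{splitter}. A splitter has two \emph{sides}. When a point $v$ arrives, the splitter announces one of them as the side of $v$. After that, we give $v$ a weight $w(v)\in[0,1]$ of our choice. The \emph{load} of a range $Q$ on a side is the total weight of the points of $Q$ with that side.

\begin{lemma}\label{lem:splitter}
There is a splitter such that, at all times, a range with load at most $1/4$ on one side has load at most $4h$ on the other.
\end{lemma}

\begin{proof}
Call the sides red and blue, like the colors of $\mathcal{A}$. The splitter maintains the probability distribution of a random subsequence $X$ of the input, initially empty. When $v$ arrives, it announces a color that $\mathcal{A}$, having read $X$, would give to $v$ with probability at least $1/2$. If $\mathcal{A}$ would give $v$ the announced color, then $v$ is appended to $X$ with probability $w(v)$, using an independent coin. Otherwise $X$ is unchanged. The announcements depend only on the distribution of $X$, so they are deterministic. In every outcome, $\mathcal{A}$ colors each point of $X$ with its side.

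Suppose that $Q$ has blue load at most $1/4$. With probability at least $3/4$, no blue point of $Q$ is appended. For a red point $v\in Q$, let $E_v$ be the event that $v$ is appended and no blue point of $Q$ was appended before it. Then
\[
\Pr(E_v)\geq(1/2-1/4)\,w(v)=w(v)/4.
\]
Since $\mathcal{A}$ has value $h$, fewer than $h$ of the events $E_v$ occur in any outcome. Taking expectations shows that the red load is at most $4h$. The other case is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:online}\textup{(i)}]
For each pair $\{i,j\}$ of colors, run a splitter with sides named $i$ and $j$. The announcements for a new point $v$ define a tournament on $[k]$, with $i\to j$ if the splitter $\{i,j\}$ announces $i$. Give $v$ a color $i$ of maximum outdegree. Give it weight $1$ in the splitters of the arcs leaving $i$, weight $\varepsilon=1/(32hk)$ in those of the arcs leaving an outneighbor of $i$, and weight $0$ in all others.

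Let $Q$ be a range with no point of color $j$. Call a point of $Q$ \emph{direct} if its color has an arc to $j$ in its tournament. Only direct points contribute to the load of $Q$ on a side named $j$, and each contributes at most $\varepsilon$ per splitter. So, as long as there are at most $8hk$ direct points, Lemma~\ref{lem:splitter} bounds the total load on the $k-1$ sides opposite to $j$ by $4h(k-1)$. Each direct point contributes at least $1$ to this total. Hence their number never reaches $4hk$, and the bound on the total holds at all times.

By Landau's observation, the color of every point of $Q$ reaches $j$ in at most two steps. So every point of $Q$ contributes at least $\varepsilon$ to the same total, and $|Q|\leq4h(k-1)/\varepsilon<128h^2k^2$.
\end{proof}

This argument loses a factor $k$ when there are few paths of length two to $j$. To recover most of it, we use tournaments at several scales. Put
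\[
\Gamma=k^{1/L}\geq2,\qquad u_t=k/\Gamma^t\quad(t\geq0).
\]
Thus $u_0=k$ and $u_L=1$.

\begin{lemma}\label{lem:tournaments}
For any tournaments $T_0,\ldots,T_L$ on $[k]$, there are a color $i$ and a chain
\[
[k]\setminus\{i\}=U_0\supseteq U_1\supseteq\dots\supseteq U_{L+3}=\emptyset
\]
such that every $j\in U_\ell\setminus U_{\ell+1}$ satisfies the following.
\begin{enumeratei}
\item\label{it:direct} If $\ell\leq L$, then $|U_\ell|\leq u_\ell$ and $i\to j$ in $T_\ell$.
\item\label{it:indirect} If $\ell>L$, then for some $t\leq L$ we have $|U_\ell|\leq u_t$, and $j$ has at least $u_{t+2}/8$ inneighbors in $T_t$ outside $U_\ell$.
\end{enumeratei}
\end{lemma}

\begin{proof}
For $0\leq\tau\leq L+1$, let $Z_\tau$ be the set of colors that have indegree at most $u_{t+1}$ in $T_t$ for every $t<\tau$. In particular $Z_0=[k]$. Fix the largest $\tau$ with $Z_\tau\neq\emptyset$. We will choose $i\in Z_\tau$ and put
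\[
U_{t+1}=\{j\in U_t: j\to i\text{ in }T_t\}\qquad\text{for }0\leq t\leq\min(\tau,L).
\]
Then $|U_t|\leq u_t$ for all $t\leq\tau$, so these steps satisfy~\ref{it:direct}. If $\tau=L+1$, any $i\in Z_\tau$ will do, because $|U_{L+1}|\leq u_{L+1}<1$.

Suppose that $\tau\leq L$. Choose $i$ of maximum outdegree in the subtournament of $T_\tau$ induced by $Z_\tau$. Put $U=U_{\tau+1}=\dots=U_{L+1}$, so that $|U|\leq u_\tau$. For $\ell=L+1,L+2$, obtain $U_{\ell+1}$ from $U_\ell$ by deleting all colors that satisfy the condition in~\ref{it:indirect}. We must show that nothing remains. Let $\theta=u_{\tau+1}/8$. We first bound the sizes of
\[
D=U_{L+2}\cap Z_\tau\qquad\text{and}\qquad D'=U_{L+2}\setminus Z_\tau.
\]

To bound $D$, work in the subtournament of $T_\tau$ induced by $Z_\tau$. Let $A$ consist of $i$ and its outneighbors there. This set is disjoint from $U$. Each $j\in D$ survived the first deletion, so it has fewer than $u_{\tau+2}/8\leq\theta$ inneighbors in $A$. If $D$ is nonempty, some $j\in D$ has at least $(|D|-1)/2$ outneighbors in $D$. The choice of $i$ then gives
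\[
|A|-\theta+(|D|-1)/2<|A|-1.
\]
Thus $|D|<2\theta$.

Each $j\in D'$ has indegree greater than $u_{t+1}$ in $T_t$ for some $t<\tau$. If $t\leq\tau-2$, then more than $u_{t+1}-u_\tau\geq u_{t+1}/2$ of these inneighbors lie outside $U$, and $j$ would have been deleted. So $t=\tau-1$. In $T_{\tau-1}$, the color $j$ has more than $u_\tau\geq|U|$ inneighbors, and fewer than $\theta$ of them lie outside $U$. It therefore has fewer than $\theta-1$ outneighbors in $U$. This holds for every $j\in D'$, and considering the average outdegree inside $D'$ gives $|D'|<2\theta$.

We conclude that $|U_{L+2}|<4\theta=u_{\tau+1}/2$. Since $Z_{\tau+1}$ is empty, every color has indegree greater than $u_{t+1}$ in $T_t$ for some $t\leq\tau$. More than $u_{t+1}/2$ of these inneighbors lie outside $U_{L+2}$. So the second deletion removes all remaining colors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:online}\textup{(ii)}]
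For $0\leq t\leq L$, put $p_t=1/(8u_t)\leq1/8$. Define $M_0=8k$ and
\[
M_{\ell+1}=\begin{cases}
8000h\,M_\ell&\text{if }0\leq\ell\leq L,\\
64(L+1)\Gamma^2\cdot8000h\,M_\ell&\text{if }\ell\in\{L+1,L+2\}.
\end{cases}
\]

\smallskip
\noindent\emph{The algorithm.}
For each \emph{scale} $t\in\{0,\ldots,L\}$ and each unordered pair $\{I,J\}$ of disjoint nonempty sets of colors, run a splitter with sides named $I$ and $J$. A \emph{random pair of scale $t$} is a pair $(I,J)$ obtained by putting each color, independently, into $I$ with probability $p_t$, into $J$ with probability $p_t$, and otherwise into neither.

Let $v$ be a new point. For distinct colors $i,j$ and a random pair of scale $t$, let $q_t(i,j)$ be the probability that the corresponding splitter of scale $t$ announces $I$, conditioned on $i\in I$ and $j\in J$. By symmetry, $q_t(i,j)+q_t(j,i)=1$. So there is a tournament $T_t$ on $[k]$ in which $i\to j$ implies $q_t(i,j)\geq1/2$.

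Apply Lemma~\ref{lem:tournaments} to these tournaments, and give $v$ the color $i$ that it provides. In a splitter of scale $t$ that announced the side $I$, give $v$ the largest applicable weight among
\begin{equation}\label{eq:weights}
\begin{cases}
1/(p_tM_t)&\text{if }i\in I\text{ and }I\cap U_t=\emptyset,\\
1/M_\ell&\text{if }\ell\in\{L+1,L+2\}\text{ and }I\cap U_\ell=\emptyset,
\end{cases}
\end{equation}
and weight $0$ if none applies. All weights are at most $1$, since $p_tM_t\geq1$.

\smallskip
\noindent\emph{The invariant.}
Fix a range $Q$ with no point of color $j$. Each $v\in Q$ has its own tournaments and its own chain, and $j\in U_0$. The \emph{level} of $v$ is the index $\ell$ with $j\in U_\ell\setminus U_{\ell+1}$. Let $N_\ell$ be the number of points of $Q$ of level $\ell$. We show, by induction on the number of points received, that
\begin{equation}\label{eq:invariant}
N_\ell\leq M_{\ell+1}/400\qquad\text{for }0\leq\ell\leq L+2.
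\end{equation}
After one more point arrives, the induction hypothesis gives $N_\ell\leq M_{\ell+1}/400+1\leq M_{\ell+1}/200$. Since the numbers $M_\ell$ at least double at each step,
\begin{equation}\label{eq:weak}
N_0+\dots+N_{\ell-1}\leq M_\ell/100\qquad\text{for }0\leq \ell\leq L+3.
\end{equation}
We now deduce~\eqref{eq:invariant} from~\eqref{eq:weak}.

\smallskip
\noindent\emph{Sides containing $j$ usually have small load.}
Consider a splitter $\{I,J\}$ of scale $t$ with $j\in J$. If a point of $Q$ satisfies $J\cap U_\ell=\emptyset$, then its level is less than $\ell$. By~\eqref{eq:weights} and~\eqref{eq:weak}, the load of $Q$ on the side $J$ is therefore at most $S_t(J)+2/100$, where
\[
S_t(J)=\frac{|\{v\in Q:\ v\text{ has level less than }t\text{ and color in }J\}|}{p_tM_t}.
\]
Call $J$ \emph{safe} at scale $t$ if $S_t(J)\leq1/5$. In that case the load on $J$ is less than $1/4$, and by Lemma~\ref{lem:splitter} the load on $I$ is at most $4h$.

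From now on, $(I,J)$ is a random pair of scale $t$ conditioned on $j\in J$. For $v\in Q$, consider the random variable that equals the weight of $v$ in the splitter $\{I,J\}$ of scale $t$ if $I$ is nonempty, $v$ has side $I$, and $J$ is safe, and equals $0$ otherwise. Let $g_t(v)$ be its expectation. We have just seen that
\begin{equation}\label{eq:budget}
\sum_{v\in Q}g_t(v)\leq4h.
\end{equation}

Condition further on $a\in I$, for some color $a\neq j$. Every color other than $j$ lies in $J$ with probability at most $p_t$, and no point of $Q$ has color $j$. So~\eqref{eq:weak} bounds the conditional expectation of $S_t(J)$ by $1/100$. By Markov's inequality, $J$ is unsafe with conditional probability at most $1/20$.

Suppose now that $a\to j$ in the tournament $T_t$ of a point $v\in Q$, and let $F$ be a set of at most $2u_t$ colors with $a\notin F$. Given $a\in I$, the point $v$ has side $I$ with probability at least $1/2$, and $I$ meets $F$ with probability at most $2u_tp_t=1/4$. Consequently,
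\begin{equation}\label{eq:key}
\Pr\big(a\in I,\ I\cap F=\emptyset,\ v\text{ has side }I,\ J\text{ is safe}\big)
\geq p_t\Big(\frac12-\frac14-\frac1{20}\Big)=\frac{p_t}5.
\end{equation}

\smallskip
\noindent\emph{Counting the points of each level.}
Let $v$ have level $t\leq L$. By Lemma~\ref{lem:tournaments}\ref{it:direct}, we may apply~\eqref{eq:key} with $a$ the color of $v$ and $F=U_t$. On that event $v$ has weight at least $1/(p_tM_t)$, so $g_t(v)\geq1/(5M_t)$. By~\eqref{eq:budget},
\[
N_t\leq20hM_t=M_{t+1}/400.
\]

Let $v$ have level $\ell>L$. By Lemma~\ref{lem:tournaments}\ref{it:indirect}, there is a scale $t$ with $|U_\ell|\leq u_t$ and a set $A$ of exactly $\lceil u_{t+2}/8\rceil$ inneighbors of $j$ in $T_t$, disjoint from $U_\ell$. Since $u_t\geq1$, we have $|A|\leq u_t$. For each $a\in A$, apply~\eqref{eq:key} with $F=U_\ell\cup(A\setminus\{a\})$. The resulting events are pairwise disjoint, and on each of them $v$ has weight at least $1/M_\ell$. Thus
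\[
g_t(v)\geq\frac{u_{t+2}}8\cdot\frac{p_t}5\cdot\frac1{M_\ell}=\frac1{320\,\Gamma^2M_\ell}.
\]
Summing~\eqref{eq:budget} over the $L+1$ scales gives
\[
N_\ell\leq1280(L+1)h\Gamma^2M_\ell=M_{\ell+1}/400.
\]
This completes the proof of~\eqref{eq:invariant}.

By~\eqref{eq:weak} with $\ell=L+3$, a range that misses a color has fewer than
\[
M_{L+3}=2^{15}(L+1)^2(8000h)^{L+3}\,\Gamma^4k
\]
points. As $\Gamma^4=k^{4/L}$, the theorem follows.
\end{proof}

\section*{Discussion and Open Problems}

Theorem~\ref{thm:gap} rules out a bound that is linear in $m_2$. It does not decide whether $m_k=O(k)$ holds for each fixed hereditary family with finite $m_2$, since $m_2$ grows in our examples. Corollary~\ref{cor:nearlinear} comes within a factor $k^{o(1)}$ of such a bound, but only for range spaces that can be $2$-colored online, and octants are not among these~\cite{CKMU}. The online assumption is used only in Lemma~\ref{lem:splitter}. A substitute for that lemma in the offline or semi-online setting would therefore be very useful. We also do not know whether the factor $k^{o(1)}$ can be removed in the online model.

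The obstruction in Theorem~\ref{thm:gap} is not a lack of small $\varepsilon$-nets. An $s^3$-uniform hypergraph on $n$ vertices has a fractional transversal of size $n/s^3$. By the bound on the integrality gap in~\cite{P3}, our hypergraphs have transversals of size $O(n/s)$. Nevertheless, they do not have three disjoint transversals.

Finally, it remains to determine how large $m_3$ can be in terms of $m_2$. For online colorings, Corollary~\ref{cor:three} places the exponent between $3/2$ and $2$. By Theorem~\ref{thm:online}, any example with an exponent greater than $2$, and any counterexample to~\eqref{eq:poly}, must rely on $2$-colorings that cannot be found online.

\end{document}
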